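# Writhe-Driven Collapse of Self-Avoiding Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$-step self-avoiding polygons on the cubic lattice with a bending stiffness and a chemical potential $\theta$ for writhe. We prove that the free energy has a scaling limit in the variable $\theta n^{1/3}$. Whenever this limit exceeds its value at $\theta=0$, the polymer condenses into one droplet of radius $O(n^{1/3})$. In particular every fixed $\theta\neq0$ collapses a long enough loop, contrary to the prediction that a small chemical potential is irrelevant. For stiff chains we prove a first-order transition and locate it asymptotically by a variational problem for helicity.

## 1 Introduction and Summary

A closed double-stranded polymer stores its linking number partly as twist and partly as writhe [1]. If the linking number is controlled by a chemical potential and the twist is summed over, what remains is a self-avoiding loop whose weight is exponential in its writhe. How strong must this bias be before it changes the size of the loop?

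Moroz and Kamien [2] approached the question through an $N\to0$ Chern-Simons theory. From a one-loop expansion they concluded that a small chemical potential leaves the size exponent at $\nu\approx0.588$, and that collapse begins at a threshold of order one. Kung and Kamien [3] carried the analysis to the $\Theta$ point. Dagrosa, Owczarek and Prellberg found a first-order transition, accompanied by knotting, in simulations of tethered walks, and estimated a nonzero limiting threshold [4]. They also solved a directed model of unknots [5]. For unrestricted polygons, the mean absolute writhe at zero chemical potential is known to be at least of order $\sqrt n$ [6]. The writhe is always $O(n^{4/3})$ [7], an order of growth familiar from densely packed torus knots [8].

This last fact suggests that the threshold cannot be of order one, since an energy $\theta n^{4/3}$ overwhelms an entropy of order $n$. Here we work out the competition between the two on the scale $\theta\sim n^{-1/3}$ where they balance.

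We consider oriented self-avoiding polygons $\gamma$ in $\mathbb Z^3$, modulo translation, with an even number $n$ of edges and any knot type. Let $c(\gamma)$ be the number of corners. For a stiffness $\kappa\ge0$ put $b=e^{-\kappa}$ and

$$Z_n(\theta)=\sum_\gamma b^{c(\gamma)}e^{\theta\,\mathrm{Wr}(\gamma)},\tag{1.1}$$

where $\mathrm{Wr}$ is the Gauss integral. For $\kappa=0$ and $\theta=-g^2$ this is the lattice ensemble of [2]. We write $\mathbb P_{n,\theta}$ for the Gibbs measure and $\mu=\lim Z_n(0)^{1/n}$.

Call an integrable vector field $j$ on $\mathbb R^3$ *admissible* if it is divergence free and $|j|_1=|j_1|+|j_2|+|j_3|\le1$ almost everywhere. Put $\|j\|=\int|j|_1$ and

$$H(j)=\frac1{4\pi}\iint \big(j(x)\times j(y)\big)\cdot\frac{x-y}{|x-y|^3}\,dx\,dy,\qquad w_*=\sup_{j\ne0\text{ admissible}}\frac{H(j)}{\|j\|^{4/3}}.\tag{1.2}$$

Thus $H$ is the helicity [9]. We will see that $0<w_*<\infty$.

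**Theorem 1.** *For every $\kappa\ge0$, under $\mathbb P_{n,0}$ the variable $\mathrm{Wr}/n^{4/3}$ obeys a large deviation principle with speed $n$. Its rate function $I$ is even, is finite exactly on $[-w_*,w_*]$, and there satisfies*

$$0\le I(w)\le(|w|/w_*)^{3/4}\log\mu.\tag{1.3}$$

*If $\theta_nn^{1/3}\to\lambda\in\mathbb R$, then*

$$\frac1n\log Z_n(\theta_n)\to\log\mu+G(\lambda),\qquad G(\lambda)=\max_w\,[\lambda w-I(w)].\tag{1.4}$$

The function $G$ is even and convex, with $G(0)=0$ and $G(\lambda)\ge w_*|\lambda|-\log\mu$. Hence $\lambda_0=\max\{\lambda:G(\lambda)=0\}$ is at most $(\log\mu)/w_*$. Beyond $\lambda_0$ the whole chain collapses.

**Theorem 2.** *Let $\kappa\ge0$ and $\theta_nn^{1/3}\to\lambda$, with $\lambda_0<|\lambda|\le\infty$. This includes every fixed $\theta\neq0$. For each $\varepsilon>0$ there are $R,a>0$ such that, for large $n$, with probability at least $1-e^{-an}$ some ball of radius $Rn^{1/3}$ contains at least $(1-\varepsilon)n$ monomers.*

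A ball of radius $r\ge1$ holds only $O(r^3)$ monomers, so the distance between two randomly chosen monomers is then of order exactly $n^{1/3}$ in probability. For stiff chains the bound (1.3) becomes sharp.

**Theorem 3.** *Fix $0<\varepsilon<1/4$ and $R>0$, and let $\kappa$ be sufficiently large. Then*

$$I(w)\ge\big[(|w|/w_*)^{3/4}-\varepsilon\big]\log\mu,\tag{1.5}$$

*and $G'$ jumps by at least $(1-2\varepsilon)w_*$ at a point $\lambda_c$ satisfying*

$$\left|\frac{\lambda_cw_*}{\log\mu}-1\right|\le\varepsilon.$$

*If $\theta_nn^{1/3}\to\lambda\ge0$, the following hold outside an event of exponentially small probability.*

- *For $\lambda<\lambda_c$, we have $|\mathrm{Wr}|<\varepsilon w_*n^{4/3}$, and no ball of radius $Rn^{1/3}$ contains $\varepsilon n$ monomers.*
- *For $\lambda>\lambda_c$, we have $\mathrm{Wr}>(1-\varepsilon)w_*n^{4/3}$, and the polygon is collapsed as in Theorem 2.*

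In section 2 we decompose a polygon into droplets, by a form of Lions' concentration-compactness argument [10]. In section 3 we rebuild any droplet at any larger size without losing entropy. That step borrows the blow-up method of Fonseca and Müller [11]. It plays the role of the patching theorem that Chandgotia, Sheffield and Wolfram proved for three-dimensional dimers by matching theory [12]. We prove the theorems in section 4 and discuss the average writhe in section 5. We do not prove that $\lambda_0>0$; this and other open points are listed in section 6.

## 2 Coarse-Graining the Writhe

In this section we show that, to order $n^{4/3}$, the writhe is the total helicity of a few dense droplets. Throughout, $C$ denotes an absolute constant and $Q_R=[-R,R]^3$. For a set $A$ of configurations, $W(A)=\sum_Ab^{c}$ is its total weight.

Give each lattice edge $e$, with midpoint $x_e$, its positive coordinate direction $t_e$. A *flow* $J$ is a finitely supported real function on edges, and $\|J\|=\sum|J(e)|$. Its *load* at a vertex is half the sum of $|J|$ over the six edges there. A *loop system* is a finite union of vertex-disjoint oriented polygons. We regard it as a divergence-free flow with values $0,\pm1$.

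The Gauss integral extends to flows as $\mathrm{Wr}(J)=\mathrm{Wr}(J,J)$, where $\mathrm{Wr}(J,J')=\sum K(e,e')J(e)J'(e')$. The kernel vanishes for edges that touch, and otherwise

$$K(e,e')=\frac{(t_e\times t_{e'})\cdot r}{4\pi|r|^3}+O(|r|^{-3}),\qquad r=x_e-x_{e'}.\tag{2.1}$$

If $|J'|\le2$, splitting the sum over $e'$ at distance $\|J'\|^{1/3}$ gives

$$|\mathrm{Wr}(J,J')|\le C\|J\|\,\|J'\|^{1/3}.\tag{2.2}$$

Altering $\varepsilon n$ edges of a configuration of length $O(n)$ therefore changes its writhe by $O(\varepsilon n^{4/3})$. The same splitting in the continuum gives

$$\int\frac{|f(y)|}{|x-y|^2}\,dy\le C\|f\|_\infty^{2/3}\|f\|_1^{1/3}.\tag{2.3}$$

It follows that $w_*<\infty$, and that $H$ is continuous in $L^1$ on uniformly bounded fields. Two linked planar flux rings have nonzero helicity, so $w_*>0$.

The *density* and *current* of $J$ at scale $L$, seen from $x$, are the measures that place $|J(e)|/L^3$ and $J(e)t_e/L^3$ at $(x_e-x)/L$. For loop systems, any vague limit $(\rho,j)$ as $L\to\infty$ satisfies $|j|_1\le\rho\le1$ and $\nabla\cdot j=0$. If flows with $|J|\le1$ are supported in a region of diameter $O(L)$ and their currents converge to $j$, then

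$$\mathrm{Wr}(J)/L^4\to H(j).\tag{2.4}$$

Indeed, pairs of edges closer than $\delta L$ contribute $O(\delta L^4)$, and away from the diagonal the limiting kernel is continuous.

For $n$-gons we take $L=n^{1/3}$, place the lexicographically first vertex at the origin, and partition $\mathbb Z^3$ into cubic *tiles* of side $\lfloor L\rfloor$.

**Lemma 1.** *Let $\delta>0$, and let $A_n$ be nonempty sets of $n$-gons along a sequence $n\to\infty$. After passing to a subsequence, and to subsets that retain a fraction $e^{-o(n)}$ of the weight, there are at most $1/\delta$ sequences of centers $x_n^a$ whose mutual distances are much larger than $L$, with these properties. Uniformly on $A_n$, the density and current seen from $x_n^a$ converge vaguely to a pair $(\rho^a,j^a)$. With $m_a=\int\rho^a$ and $h_a=H(j^a)$,*

$$\sum_am_a\le1,\qquad|h_a|\le w_*m_a^{4/3},\qquad\limsup_n\sup_{A_n}\Big|\frac{\mathrm{Wr}}{n^{4/3}}-\sum_ah_a\Big|\le C\delta^{1/3}.\tag{2.5}$$

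*Proof.* Call a tile heavy if it holds more than $\delta n$ monomers. There are at most $1/\delta$ heavy tiles, and polynomially many possible lists of them. Keep the polygons with the list of greatest weight. Along a subsequence, each distance between heavy tiles, divided by $L$, converges or tends to infinity. Choose one center in each resulting cluster.

The densities and currents lie in a compact metrizable space. Cover it by finitely many balls of radius $1/k$, keep the choice of balls with greatest weight, and let $k\to\infty$ slowly along a diagonal subsequence. This gives uniform convergence. The first two claims of (2.5) are then immediate.

Take $R$ so large that the cubes $Q_R^a=x_n^a+LQ_R$ contain all heavy tiles and their neighbors. Let $J'$ be the part of $\gamma$ outside these cubes, and consider $\sum_{e'}|K(e,e')J'(e')|$ for a fixed edge $e$. The tiles adjacent to $e$ contribute at most $C(\delta n)^{1/3}$. The other tiles within distance $\delta^{-1/3}L$ contribute at most $C\delta^{2/3}L$, and so do all the remaining edges. Deleting $J'$ thus changes the writhe by at most $C\delta^{1/3}n^{4/3}$. Terms coupling different cubes are $o(n^{4/3})$. Apply (2.4) in each cube and let $R\to\infty$. ∎

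We also need to bound the entropy outside the droplets. Let $\omega_\ell$ be the total weight of $\ell$-step self-avoiding walks from the origin. It is submultiplicative, and

$$\omega_\ell=\mu^{\ell+o(\ell)},\qquad Z_n(0)=\mu^{n+o(n)}.\tag{2.6}$$

For $b=1$, the equality of the two growth rates is Hammersley's theorem. The proof by unfolding and joining bridges [13, §§3.1–3.2] alters only $O(\sqrt n)$ corners, so it applies to every $b$. Counting directed walks gives $\mu\ge1+2b$, and hence $\log\mu\ge b$.

Suppose every polygon in $A$ has at least $\sigma n$ monomers in a fixed union of boundedly many disjoint cubes $Q$ of side $O(L)$. Outside the cubes it consists of $O(n^{2/3})$ self-avoiding walks, whose starting points and lengths can be chosen in $e^{o(n)}$ ways. If $A|_Q$ is the set of restrictions to $Q$, then (2.6) and $b\le1$ give

$$W(A)\le\mu^{(1-\sigma)n}e^{o(n)}\prod_QW(A|_Q).\tag{2.7}$$

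## 3 Mapping Droplets to Polygons

In this section we reverse the decomposition. Lemma 1 produces droplets only along a subsequence, and we must reproduce their mass, helicity and entropy at every large size.

Call a triple $(m,h,s)$ *realizable* if, for every $\varepsilon>0$ and all large real $N$, there is a set $A$ of polygons with

$$\big|\|\gamma\|-mN\big|\le\varepsilon N,\quad|\mathrm{Wr}(\gamma)-hN^{4/3}|\le\varepsilon N^{4/3}\quad(\gamma\in A),\qquad W(A)\ge e^{(s-\varepsilon)N}.\tag{3.1}$$

The set $\mathcal R$ of realizable triples is closed, and $s\le m\log\mu$ on it. It is preserved by lowering $s$, by changing the sign of $h$, and by the scaling

$$(m,h,s)\mapsto(tm,t^{4/3}h,ts),\qquad t>0.\tag{3.2}$$

It is also closed under addition. Place two polygons on opposite sides of a slab of fixed width. Remove an edge from each of the two facing extreme planes, and connect the four ends across the slab, respecting orientation. Before this operation the polygons are unlinked, so their writhes add. The operation alters $O(1)$ edges and can be undone once the position of the slab is known.

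Finally,

$$(m,0,m\log\mu)\in\mathcal R.\tag{3.3}$$

To see this, chain together about $mN/\ell$ arbitrary $\ell$-gons in the same way. By (2.2) the writhe is $O(N^{4/3}/\ell)+o(N^{4/3})$. The junctions cost a factor $e^{O(N\log\ell/\ell)}$ in weight. Now use (2.6) and let $\ell\to\infty$.

### 3.1 Joining Many Loops into One

Our construction will first produce a loop system, which must then be made into one polygon.

**Lemma 2.** *Given $R\ge1$ and $\alpha>0$, there is $\eta>0$ such that the following holds for large $N$. Consider the loop systems $\Gamma$ with $\|\Gamma\|\le2N$ and at most $\eta N$ loops, each meeting the cube $N^{1/3}Q_R$. There is a map $\Gamma\mapsto\gamma$ to polygons, at most $e^{\alpha N}$-to-one, such that*

$$\big|\|\gamma\|-\|\Gamma\|\big|\le\alpha N,\qquad c(\gamma)\le c(\Gamma)+\alpha N,\qquad|\mathrm{Wr}(\gamma)-\mathrm{Wr}(\Gamma)|\le\alpha N^{4/3}.$$

*Proof.* To *open* a plane $x_i=k+\frac12$ is to translate everything beyond it and stretch each cut edge into a straight segment. The resulting slab contains only parallel segments, and the region where two such slabs cross is empty.

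Let $p$ be large and let $p'$ be a multiple of $p$. For an offset $\xi\in\mathbb Z^3$, call the planes $x_i\equiv\xi_i+\frac12\pmod p$ *thin*. Call those with $x_i\equiv\xi_i+\frac12\pmod{p'}$ *wide* as well. By averaging, we can choose $\xi$ so that the two families cut at most $6N/p$ and $6N/p'$ edges respectively.

Delete the loops of length at most $p'^3$. No remaining loop fits in a cube of side $p'$. Each therefore has an edge cut by a wide plane within distance $Cp'$ of $N^{1/3}Q_R$. Select one such edge on each loop.

*The backbone.* Open every thin plane to a width $d$. This leaves cubic cells of side $p$, with empty tubes along their edges and empty junctions of side $d$ at their corners. Take the connected network of tubes along all cells within distance $Cp'$ of the cube. In each tube put two straight, oppositely directed strands near the axis, a distance about $d/3$ apart.

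This directed graph has an Euler circuit, which prescribes a pairing of at most twelve strand ends at each junction. In a solid cube any such pairing can be realized by disjoint arcs. There are finitely many cases, so a large absolute constant $d$ allows all of them on the lattice. We obtain one polygon $\beta$, disjoint from the loops, of length at most $CR^3N/p^2$.

*Merging.* Open each wide plane by a further width $T=Cp^4$, between the cells below it and the thin slab above it. In a cross-section of the new slab, strands appear as points. Each cell contributes a $p\times p$ block of possible points. Along the two lower sides of the block run lanes of width $d$. Near the cube, these lanes are empty except for two strands of $\beta$ in their common corner. The squares formed by a block and its lanes are disjoint.

We can move a point to a vacant neighboring site by giving its strand a one-step jog, using one layer of the slab for each move. Any point of a block can be brought next to either strand of $\beta$ as follows. Shift the rows below it down by one, a point at a time. Move it into the vacated row, then along that row and through the lanes. These moves and their reversal take at most $Cp^2$ layers. A block contains at most $p^2$ selected points, so there is room to treat them in succession.

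Bring each selected strand next to the oppositely directed strand of $\beta$, and let the two run side by side for one step. Replace these two edges by the other two sides of their plaquette, and then reverse the moves. This merges the loop with the backbone and preserves all orientations. The final result is one polygon $\gamma$.

*Estimates.* We deleted at most $\eta p'^3N$ edges and added at most

$$CN\big(1/p+R^3/p^2+TR^3/p'+T\eta\big).$$

Choosing $p$, then $p'$, then $\eta$ makes both numbers an arbitrarily small fraction of $N$. All new corners lie at new vertices.

The surviving edges keep their directions. A separation $r$ between two of them becomes $(1+d/p+T/p')r+O(T)$. By (2.1), their contribution to the writhe changes by at most $C(d/p+T/p')N^{4/3}+O(TN\log N)$. The added and deleted edges are covered by (2.2).

Given $\xi$ and the position of $\gamma$, which have polynomially many values, the edges at the vertices of the cells determine $\Gamma$ apart from its deleted loops. Those consist of at most $\eta p'^3N$ edges in a region with at most $CR^3N$ edges. For small $\eta$ there are at most $e^{\alpha N/2}$ possibilities for them. ∎

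### 3.2 Gluing Local Patterns

We use two classical tools. The first is Bogovskii's operator $\mathcal B$ on a cube [14]. For $f\in L^4$ with mean zero, it gives a field with $\nabla\cdot\mathcal Bf=f$. It is linear and bounded into $W_0^{1,4}$, and hence compact into the continuous fields that vanish on the boundary. It also satisfies

$$|\mathcal Bf(x)|\le C\int|f(y)|\,|x-y|^{-2}\,dy,\tag{3.4}$$

with $C$ independent of the size of the cube.

One consequence is that every admissible $j$ is an $L^1$ limit of smooth, compactly supported admissible fields. Let $\chi$ be a cutoff equal to one on $Q_r$ and supported in $Q_{2r}$, with $|\nabla\chi|\le C/r$. The field $\chi j-\mathcal B(\nabla\chi\cdot j)$ is divergence free. By (2.3) and (3.4), the correction tends to zero both uniformly and in $L^1$ as $r\to\infty$. Mollify, and multiply by a constant slightly below one.

The second tool is Birkhoff's theorem that a doubly stochastic matrix is an average of permutation matrices. Let $J$ be a divergence-free flow of load at most one. Form the matrix whose $(x,y)$ entry is the positive part of the flow from $x$ to $y$, and whose diagonal entry at $x$ is one minus the load. It is doubly stochastic. Hence $J=\mathbb E\,\Gamma$ for a random loop system with $\Gamma(e)\in\{0,\operatorname{sgn}J(e)\}$. If $P$ is any flow with values $0,\pm1$, the difference $\Gamma(e)-P(e)$ does not change sign as $\Gamma$ varies. Therefore

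$$\mathbb E\,|\Gamma(e)-P(e)|=|J(e)-P(e)|.\tag{3.5}$$

It will thus be enough to glue with fractional flows.

A *pattern* is a union of vertex-disjoint oriented open paths in a lattice cube, with all their ends on its boundary. Let $j$ be admissible with $\|j\|\le1$. For integers $R$ and $q$, divide $Q_R$ into cubes $\Delta$ of side $1/q$, and let $j_\Delta$ be the average of $j$ over $\Delta$.

A *local model* of $j$ consists of a sequence $L\to\infty$ and, for each $\Delta$, nonempty sets $\mathcal P_\Delta$ of patterns in a lattice cube of side $M=\lfloor L/q\rfloor$ inside $L\Delta$. We require the following.

- Uniformly on $\mathcal P_\Delta$, the current at scale $L$ converges on $\Delta$ to a field $V$, which is either $j$ or the constant $j_\Delta$.
- Uniformly on $\mathcal P_\Delta$, the length divided by $L^3$ converges to $m_\Delta$, and $\sum m_\Delta\le1$.
- $L^{-3}\log W(\mathcal P_\Delta)$ converges to $s_\Delta$.

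**Proposition 3.** *Fix $j$ and $\varepsilon>0$. Let $R$ be large enough, and then let $q$ be large enough. For every local model and all large $N$, there is a set of polygons satisfying (3.1) with $(m,h,s)=(\sum m_\Delta,H(j),\sum s_\Delta)$.*

*Proof. Choice of constants.* Take $\alpha$ small in terms of $\varepsilon$ and $b$. Take $R$ so that $\int_{Q_R^c}|j|_1\le\alpha$. Take $\eta\le\alpha$ small enough for Lemma 2, and so that the number of ways to alter at most $\eta N$ edges in $N^{1/3}Q_R$ is at most $e^{\alpha N}$. Take $\zeta$ much smaller than $\eta/R^3$.

Fix a smooth $0\le\varphi\le1$, compactly supported inside the unit cube, with $\int(1-\varphi)\le\zeta$ over that cube. Take $\tau\le\zeta$ small in terms of $\varphi$ and $\zeta$. Choose a smooth, compactly supported admissible field $u$ with $\|u-j\|\le\zeta\tau$.

Take $q$ so large that $u$ is within $\tau$ of its average $v_\Delta$ on each $\Delta$. We also require the step function with values $j_\Delta$ on $Q_R$, and zero elsewhere, to be within $2\alpha$ of $j$ in $L^1$. Call $\Delta$ *good* if the average of $|j-v_\Delta|_1$ over it is at most $2\tau$. The other cubes have total volume at most $\zeta$. On a good cube the same bound holds for $V-v_\Delta$, by Jensen's inequality.

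*Closing a pattern.* Let $\Delta$ be good and $P\in\mathcal P_\Delta$. Identify the $M$-cube with the unit cube, evaluate $\varphi$ at edge midpoints, and regard $v_\Delta$ as a constant flow.

Both $P$ and $v_\Delta$ are divergence free at interior vertices. So $M$ times the lattice divergence of $\varphi(P-v_\Delta)$ is bounded in terms of $\varphi$. Extend it to a function $f$ that is constant on the cell around each vertex. Then $f$ has mean zero and converges weakly to $\nabla\varphi\cdot(V-v_\Delta)$.

Let $E(e)$ be the average normal component of $\mathcal Bf$ over the plaquette dual to $e$. By the divergence theorem,

$$D_P=\varphi(P-v_\Delta)-E$$

is a divergence-free flow supported in the $M$-cube. Compactness of $\mathcal B$, together with (2.3) and (3.4), gives $\limsup\max|E|\le C_\varphi\tau^{1/3}$, uniformly in $P$. Our choice of $\tau$ makes this less than $\zeta$. Now fix one large $L$, so that $|E|\le\zeta$ for every such $P$, and so that $\varphi$ varies by at most $\zeta$ between adjacent edges.

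*Assembling the large system.* Put $\Lambda=N^{1/3}$ and let $N\to\infty$. Fill each $\Lambda\Delta$ with disjoint $M$-cubes, leaving $O(\Lambda^2)$ sites uncovered. Place in each of them an arbitrary member of $\mathcal P_\Delta$, and let $P$ now denote the union.

Let $U(e)$ be the flux of $u(\cdot/\Lambda)$ through the plaquette dual to $e$. This flow is divergence free and has load at most $1+o(1)$. Add to $U$ the flows $D$ of all patterns in good cubes, and call the result $J$. In such an $M$-cube,

$$J=\varphi P+(1-\varphi)U+\varphi(U-v_\Delta)-E.$$

The first two terms form a convex combination, and the last two are $O(\zeta)$. So $J'=J/(1+C\zeta)$ is divergence free with load at most one. Moreover,

$$\sum_{e\subset\Lambda Q_R}|J'(e)-P(e)|\le C\zeta R^3N,\qquad\sum_{e\not\subset\Lambda Q_R}|J'(e)|\le3\alpha N.$$

By (3.5) and Markov's inequality, some loop system $\Gamma$ satisfies both bounds with an extra factor of three. In particular it differs from $P$ on at most $\eta N/2$ edges of $\Lambda Q_R$.

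Delete the loops that miss this cube. Since $P$ contains no closed loop, each remaining loop either uses one of the differing edges or crosses the boundary of the cube. There are therefore at most $\eta N$ loops. Lemma 2 turns $\Gamma$ into a polygon $\gamma$.

*Counting.* The map $P\mapsto\gamma$ is at most $e^{2\alpha N}$-to-one. It changes the length by $O(\alpha N)$ and the writhe by $O(\alpha N^{4/3})$, and it adds $O(\alpha N)$ corners.

Each $\Lambda\Delta$ holds about $N/L^3$ patterns. If $L$ was chosen large enough, every $P$ has length within $\alpha N$ of $N\sum m_\Delta$, and the total weight of all the $P$ is at least $\exp[N(\sum s_\Delta-\alpha)]$.

Finally, the mean current of each pattern in $\mathcal P_\Delta$ is arbitrarily close to $j_\Delta$ when $L$ is large. Every weak limit of the currents of $P$ at scale $\Lambda$ is then within $3\alpha$ of $j$ in $L^1$. By (2.3) and (2.4), $\mathrm{Wr}(P)/N^{4/3}=H(j)+O(\alpha)$. This proves (3.1). ∎

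We apply the proposition twice. In the setting of Lemma 1, pass to a subsequence along which

$$s_a(R)=\lim n^{-1}\log W(A_n|_{Q_R^a})$$

exists for every integer $R$. These numbers lie between $\log b$ and $\log\mu$. Put $s_a=\limsup_Rs_a(R)$.

**Corollary 4.** *Each $(m_a,h_a,s_a)$ is realizable, and so is $(1,w_*,0)$.*

*Proof.* For a droplet, let $\mathcal P_\Delta$ be the set of restrictions of the polygons in $A_n$ to the corresponding small cube. For $q\ge2$ that cube has fewer than $n$ vertices, so these are patterns. Along a further subsequence they form a local model of $j^a$, with $\sum m_\Delta=\int_{Q_R}\rho^a$. A restriction to $Q_R^a$ is determined by its patterns and $O(L^2)$ other edges, so $\sum s_\Delta\ge s_a(R)$. Apply Proposition 3 with $R\to\infty$ along values for which $s_a(R)\to s_a$.

For the second claim, dilate an admissible $j$ so that $\|j\|=1$. We construct patterns with current $v=j_\Delta$ and few corners. If $v=0$, take the empty pattern. Otherwise, reflect the axes so that all $v_i\ge0$. Take the directed path that repeatedly makes $\lfloor v_i\sqrt M\rfloor$ steps in direction $i$, for $i=1,2,3$ in turn.

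This path visits each plane $x_1+x_2+x_3=\text{const}$ once. Its translates by the vectors $(k,k',-k-k')$ therefore partition $\mathbb Z^3$. Keep the translates with $k$ in an evenly spread set of integers of density $|v|_1$. Their restriction to the $M$-cube has limiting current $v$, limiting density $|v|_1$, and $o(M^3)$ corners.

This is a local model with every $s_\Delta=0$, and $\sum m_\Delta\to1$ as $q$ and then $R$ tend to infinity. Hence $(1,H(j),0)\in\mathcal R$. Take the supremum over $j$, using that $\mathcal R$ is closed. ∎

## 4 Large Deviation Results

In this section we combine the two directions to obtain the free energy and to identify the phases.

### 4.1 Existence of the Free Energy

Define

$$I(w)=\log\mu-\max\{s:(1,w,s)\in\mathcal R\},$$

with $I(w)=\infty$ if there is no such $s$. This function is even, nonnegative and lower semicontinuous. Lemma 1, applied to single polygons, shows that $\limsup\max|\mathrm{Wr}|/n^{4/3}\le w_*$. So $I$ is infinite outside $[-w_*,w_*]$. For $|w|\le w_*$, scale $(1,\pm w_*,0)$ to mass $(|w|/w_*)^{3/4}$ and supply the remaining mass by (3.3). This gives (1.3).

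For the large deviation lower bound, use (3.1) with $N=(1-2\varepsilon)n$. Bring each polygon to length exactly $n$ by attaching a planar rectangle, which has four corners and no writhe. Then let $\varepsilon\to0$.

For the upper bound, boundedness of $\mathrm{Wr}/n^{4/3}$ and the pigeonhole principle reduce us to sets $A_n$, along a subsequence, on which $\mathrm{Wr}/n^{4/3}\to w$ uniformly and $n^{-1}\log W(A_n)\to s$. Apply Lemma 1. Then use (2.7) with the cubes $Q_R^a$, and let $R\to\infty$. We obtain

$$s-\log\mu\le\sum_a(s_a-m_a\log\mu),\qquad\Big|w-\sum_ah_a\Big|\le C\delta^{1/3}.\tag{4.1}$$

Each droplet is realizable by Corollary 4. Adding them, together with the triple (3.3) of mass $1-\sum m_a$, shows that $(1,\sum h_a,s)\in\mathcal R$. Letting $\delta\to0$ gives $(1,w,s)\in\mathcal R$, that is, $s\le\log\mu-I(w)$.

This proves the large deviation principle. Since $\mathrm{Wr}/n^{4/3}$ is bounded, (1.4) follows by Laplace's method, and Theorem 1 is proved. Laplace's method also shows that under $\mathbb P_{n,\theta_n}$ the variable $\mathrm{Wr}/n^{4/3}$ concentrates exponentially on the maximizers in (1.4).

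For $\theta_nn^{1/3}\to+\infty$ it concentrates at $w_*$. Indeed, there is an $n$-gon with writhe $(w_*-o(1))n^{4/3}$ and $b^{c}\ge b^n$, while $Z_n(0)\le6^n$. For every $\delta>0$ and all large $n$, therefore,

$$\mathbb P_{n,\theta_n}\big(\mathrm{Wr}\le(w_*-\delta)n^{4/3}\big)\le e^{-n}.\tag{4.2}$$

### 4.2 Collapse into a Single Droplet

The gain from a droplet grows faster than its mass. Let $(m,h,s)\in\mathcal R$ with $0<m\le1$. By (3.2), $(1,hm^{-4/3},s/m)\in\mathcal R$, and so

$$s-m\log\mu+\lambda h\le m\,G(\lambda m^{1/3})\le m^{4/3}G(\lambda).\tag{4.3}$$

The second step uses convexity and $G(0)=0$. If $m=0$, then $h=0$ and $s\le0$, so (4.3) still holds.

We now prove Theorem 2, taking $\lambda>0$ by mirror symmetry. Suppose it fails for some $\varepsilon$. Then along a subsequence there are radii $R_n\to\infty$ and sets $A_n$ of Gibbs probability $e^{-o(n)}$, on which no ball of radius $R_nL$ contains $(1-\varepsilon)n$ monomers. After passing to subsets, we may assume that $\mathrm{Wr}/n^{4/3}\to w$ uniformly and $n^{-1}\log W(A_n)\to s$. Every droplet supplied by Lemma 1 has $m_a\le1-\varepsilon$, so $\sum m_a^{4/3}\le(1-\varepsilon)^{1/3}$.

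If $\lambda$ is finite, the probability assumption gives $s+\lambda w=\log\mu+G(\lambda)$. By (4.1), Corollary 4 and (4.3),

$$G(\lambda)\le(1-\varepsilon)^{1/3}G(\lambda)+C\lambda\delta^{1/3}.$$

Since $G(\lambda)>0$, this is false for small $\delta$.

If $\lambda=\infty$, then $w=w_*$ by (4.2). Now (2.5) gives $w_*\le(1-\varepsilon)^{1/3}w_*+C\delta^{1/3}$, which is again false for small $\delta$. Theorem 2 follows.

### 4.3 First-Order Transition for Stiff Chains

A free stiff chain has an entropy per monomer $\log\mu\ge b$. We show that at any fixed positive density almost all of it is lost as $b\to0$. The idea that stiff lattice chains cannot remain disordered when crowded goes back to Flory [15]; we need the following quantitative form.

**Lemma 5.** *For small $b$, the restrictions of $n$-gons to a tile have total weight at most $\exp[Cb^{5/4}n+o(n)]$.*

*Proof.* Fill the interior of the tile with cubes of side $r=\lceil b^{-3/4}\rceil$. The remaining boundary layer has $O(n^{2/3})$ sites and $e^{o(n)}$ configurations. Each small cube is traversed by disjoint pieces of the polygon. We need only record the pieces that have corners, since each straight piece continues a line coming from a recorded piece or from the boundary layer.

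A piece has $6r^2$ possible entry edges, and at most $4r$ choices for each successive corner. Pieces with two or more corners thus have total weight at most

$$6r^2\sum_{k\ge2}(4rb)^k\le Cr^4b^2.$$

Sets of such pieces have total weight at most $\exp(Cr^4b^2)$.

A piece with one corner is an L whose two arms both leave the cube. There are $12r$ choices of a lattice plane together with the directions of the two arms. For a fixed choice, disjoint L's must be nested. Their corners form a monotone chain, which is determined by its two sets of coordinates. Allowing for orientations, their total weight is at most

$$\sum_k\binom rk^2(2b)^k\le\big(1+\sqrt{2b}\big)^{2r}.$$

The logarithm of the total weight per site is therefore at most $C(rb^2+\sqrt b/r)\le Cb^{5/4}$. ∎

A polygon meets only polynomially many sets of $k$ tiles, and these lie among polynomially many possibilities overall. So for fixed $k$, (2.7) and Lemma 5 show that the $n$-gons with at least $\sigma n$ monomers in some $k$ tiles have total weight at most

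$$\exp\big\{n\big[(1-\sigma+Ckb^{1/4})\log\mu+o(1)\big]\big\}.\tag{4.4}$$

Large writhe forces such a concentration, with $k$ independent of the stiffness.

**Lemma 6.** *For each $\varepsilon'>0$ there is $k$ such that, for large $n$, every $n$-gon with $|\mathrm{Wr}|=yw_*n^{4/3}$ has at least $(y^{3/4}-\varepsilon')n$ monomers in some $k$ tiles.*

*Proof.* Otherwise there are counterexamples with $k\to\infty$, $n\to\infty$ and $y$ convergent. Apply Lemma 1 to them. In the limit,

$$yw_*\le w_*\Big(\sum m_a\Big)^{4/3}+C\delta^{1/3}.$$

For small $\delta$ this gives $\sum m_a\ge y^{3/4}-\varepsilon'/3$. For a large fixed $R$, the cubes $Q_R^a$ then contain more than $(y^{3/4}-\varepsilon')n$ monomers. They are covered by boundedly many tiles, a contradiction. ∎

Choose $k$ from Lemma 6 and then take $b$ small. Inequality (4.4) gives (1.5), with any prescribed error $\varepsilon'>0$ in place of $\varepsilon$.

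To find the transition, put $t=\lambda w_*/\log\mu\ge0$ and $y=w/w_*$. By symmetry it suffices to consider $y\in[0,1]$, since for $\lambda>0$ no negative $y$ is optimal. We must maximize $\Phi(y)=ty-I(yw_*)/\log\mu$. By (1.3) and (1.5),

$$\max\Phi\ge\max(0,t-1),\qquad\Phi(y)\le(t-1)y-(y^{3/4}-y)+\varepsilon'.\tag{4.5}$$

Every maximizer therefore has $y^{3/4}-y\le\varepsilon'$. For small $\varepsilon'$ this forces $y<\varepsilon/4$ or $y>1-\varepsilon/4$.

By (4.5), the upper branch is excluded when $t<1-2\varepsilon'$, and the lower branch is excluded when $t>1+2\varepsilon'$. A maximizing $w$ is a subgradient of the convex function $G$, so maximizers increase with $\lambda$. They switch branches at a single value $\lambda_c$, which has $|t-1|\le2\varepsilon'$. This gives the location of the transition, the jump in $G'$, and the bounds on the writhe.

For $\lambda>\lambda_c$, $G$ is strictly increasing, so $\lambda>\lambda_0$ and Theorem 2 applies.

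For $\lambda<\lambda_c$, we may restrict attention to $|\mathrm{Wr}|\le\varepsilon w_*n^{4/3}/4$. There $e^{\theta_n\mathrm{Wr}}\le\mu^{\varepsilon n/2}$. A ball of radius $RL$ is covered by $k(R)$ tiles, and $Z_n(\theta_n)\ge Z_n(0)$ by mirror symmetry. By (4.4), the polygons in this range with $\varepsilon n$ monomers in such a ball have probability at most

$$\mu^{-n[\varepsilon/2-Ck(R)b^{1/4}-o(1)]}.$$

This is exponentially small for small $b$, and Theorem 3 is proved.

## 5 Average Writhe of a Long Loop

We now read off the response to the chemical potential. Wherever $G$ is differentiable, section 4.1 gives $\langle\mathrm{Wr}\rangle/n^{4/3}\to G'(\lambda)$. At fixed $\theta\ne0$, (4.2) gives

$$\langle\mathrm{Wr}\rangle\sim\operatorname{sgn}(\theta)\,w_*n^{4/3},\qquad\log Z_n(\theta)\sim w_*|\theta|\,n^{4/3},\tag{5.1}$$

for every stiffness. The field theory of [2] gave an average writhe independent of $n$, and its authors argued that short plectonemes should restore linear growth. The actual growth is faster than either. It comes from pairs of segments separated by distances of order $n^{1/3}$.

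For flexible chains we can also show that every nonzero value of $\mathrm{Wr}/n^{4/3}$ is exponentially unlikely at $\theta=0$.

**Proposition 7.** *For $\kappa=0$, $I(w)>0$ for every $w\neq0$. Consequently $G'(0)=0$.*

*Proof.* Duminil-Copin and Hammond [16] proved that for each $v>0$ there is $a>0$ such that the fraction of $\ell$-step self-avoiding walks reaching a distance greater than $v\ell$ is at most $e^{-a\ell}$.

Cut a polygon into $\lfloor n/\ell\rfloor$ such walks, with displacements $X_i$, and a short remainder. In (2.1), replace $x_e$ by the starting point of the walk containing $e$, whenever $e'$ is farther than $4\ell$ from that point. For fixed $\ell$, this change and the omitted pairs contribute $O(n\log n)$. Hence

$$|\mathrm{Wr}|\le Cn^{1/3}\sum_i|X_i|+O(n\log n).$$

If $|\mathrm{Wr}|\ge|w|n^{4/3}/2$, it follows that $\sum|X_i|\ge2vn$, where $v>0$ depends only on $w$. Since $|X_i|\le\ell$, at least $vn/\ell$ of the walks have $|X_i|>v\ell$. The number of such polygons is at most $(2\omega_\ell)^{n/\ell}e^{-avn+o(n)}$. Letting $\ell\to\infty$ and using (2.6) gives $I(w)\ge av$.

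As $\lambda\to0$, the maximizers in (1.4) then tend to the unique zero of $I$, so $G'(0)=0$. ∎

Configurations with writhe of order $n^{4/3}$ thus make an exponentially small contribution to every fixed moment of the writhe at $\theta=0$. No finite order of an expansion in $\theta$ sees them, although they dominate at each fixed $\theta\ne0$.

The scaling of the threshold can be compared with published data. For $n=140,160,180,200$, the writhe fluctuations in [4] peak at reduced torques $0.2799$, $0.2662$, $0.2545$ and $0.2442$. Multiplied by $n^{1/3}$, these become $1.45$, $1.45$, $1.44$ and $1.43$. Those simulations concern short tethered walks, which our theorems do not cover, but the near constancy is consistent with a threshold that vanishes as $n^{-1/3}$.

## 6 Conclusion

We have shown that for a self-avoiding lattice loop of unrestricted knot type, a chemical potential for writhe acts through the combination $\theta n^{1/3}$. The free energy has a limit in this variable for every stiffness. As soon as the limit rises above that of the free coil, all but an arbitrarily small fraction of the monomers gather in one dense droplet. There is thus no nonzero collapse threshold independent of the length. For stiff chains there is a first-order transition from almost no writhe to almost the maximum, at

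$$\theta_c\simeq\frac{\log\mu}{w_*}\,n^{-1/3},$$

with a relative error that vanishes when $n\to\infty$ and then $\kappa\to\infty$.

Several questions remain. We have not shown that $\lambda_0>0$, which is equivalent to a bound $I(w)\ge\text{const}\cdot|w|$. Even for stiff chains, we have not excluded an earlier transition into a very dilute droplet. We conjecture that $I(w)$ is of order $|w|^{3/4}$ near zero for every stiffness, which would make $\lambda_0$ positive and the transition there first order. A proof seems to need much better control of the three-dimensional coil than present displacement bounds provide [17].

Theorem 2 controls typical distances between monomers. It does not control their second moment, to which a tail of $o(n)$ monomers could contribute. Finally, our constructions change the knot type freely, so the results say nothing about loops of fixed topology such as those of [5].
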